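\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{ex}[Thm]{Example}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ahat}{\widehat{\mathsf A}}

\title{The Index of Fourier Integral Operators\\ on Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

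\begin{abstract}
Let $X$ and $Y$ be compact connected manifolds of dimension $n\ge2$ with nonempty boundary, and let $\chi:T^*Y\setminus0\to T^*X\setminus0$ be a homogeneous symplectomorphism. Without any transmission condition, we determine exactly which truncated scalar Fourier integral operators of order zero associated with $\chi$ are Fredholm on $L^2$. We prove that all of them have the same index, namely the $\Ahat$-genus of a closed $2n$-manifold constructed from $\chi$. This computes the invariant introduced by Battisti, Coriasco and Schrohe. We then show that the index is zero if $n$ is odd, if $n\le9$, or if the rational Pontryagin algebra of $Y$ has dimension at most two, in particular for all Euclidean domains.
\end{abstract}

\maketitle

\section*{Introduction}

We solve the index problem for scalar Fourier integral operators (FIOs) on manifolds with boundary. Unless they are declared to be closed, $X$ and $Y$ are compact connected manifolds of dimension $n\ge2$ with nonempty boundary, and $\chi:T^*Y\setminus0\to T^*X\setminus0$ is a symplectomorphism commuting with the positive dilations of the fibers. We study the operators
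\[
A_+=r^+Ae^+:L^2(Y)\to L^2(X),
\]
where $A$ is a FIO of order zero associated with an extension of $\chi$, $e^+$ is extension by zero and $r^+$ is restriction.

For closed manifolds, the question of computing the index of an elliptic FIO is due to A.~Weinstein \cite{We}. It was answered by C.~Epstein and R.~Melrose \cite{EM} for $X=Y$, and by E.~Leichtnam, R.~Nest and B.~Tsygan \cite{LNT} in general; see also \cite{Ep}. Whether this index can be nonzero is not known. R.~Deeley, M.~Goffeng, A.~Masters and E.~Rezaei \cite{DGMR} have recently found contactomorphisms with nonzero contact degree on other contact manifolds, and they give several vanishing criteria. For the cosphere bundle of a closed manifold $X=Y$, the index is known to vanish if $\dim X$ is $2$, $4$ or odd, and they list the higher even dimensions as open.

U.~Battisti, S.~Coriasco and E.~Schrohe \cite{BCS} carried Weinstein's construction over to manifolds with boundary. They call $\chi$ admissible if its components satisfy the transmission condition. For admissible $\chi$ they associate a Fredholm operator $r^+U^\chi e^+$ with a unitary section of the Maslov bundle \cite[Theorem 6.1]{BCS}, and they show that its index does not depend on the section if $n>2$ or the Maslov bundle is trivial. They leave the computation of the index open. We improve their theorem in three respects.

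First, the transmission condition can be dropped, both for $\chi$ and for the principal symbol $a$ of $A$. By Theorem \ref{thm:fredholm},
\[
A_+\text{ is Fredholm}\iff a\text{ has no zeros and }|\nu|<\tfrac12\text{ on }T^*\partial Y\setminus0,
\]
where $\nu$ is the explicit real function \eqref{eq:nu}. Every $\chi$ admits unitary symbols with $\nu=0$. For $\chi=\mathrm{id}$ the criterion is the classical one of Vishik and Eskin \cite{Es}.

Second, we compute the index. By Theorem \ref{thm:index}, whenever $A_+$ is Fredholm,
\[
\ind A_+=\Ahat[M_\chi].
\]
Here $M_\chi$ is obtained by gluing the ball bundles of $T^*Y$ and $T^*X$, with rounded corners, along their entire boundaries. In particular the index depends on $\chi$ alone, also for $n=2$.

Third, Theorem \ref{thm:vanishing} shows that the index is zero if $n$ is odd, or if the rational Pontryagin classes of $Y$ generate a unital algebra of dimension at most two. This covers every $\chi$ in every dimension $n\le9$. In dimensions $6$ and $8$ it also settles the vanishing problem on closed manifolds for those $\chi$ which are cotangent lifts over some open set. We do not know whether a nonzero index occurs in some even dimension $n\ge10$.

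Section \ref{sec:phase} describes $\chi$ near the boundary and deforms it there into the lift of a diffeomorphism. Section \ref{sec:line} treats the model operators in the normal direction. After a Fourier transform they become Riemann--Hilbert problems with a shift, known as Haseman problems, for which there is an extensive theory \cite{Ka,KK}. We include short proofs of the facts we need.

In Section \ref{sec:trunc} we prove the Fredholm criterion by freezing coefficients in the manner of Simonenko \cite{Si}. The difficulty is that a FIO does not depend continuously in norm on its phase. In \cite[Section 6]{BCS} this is overcome for the boundary symbol by multiplying with the adjoint and passing to a weighted space. We take up the first of these ideas. A homogeneous kernel estimate shows that $A_+^*A_+$ and $A_+A_+^*$ are local modulo compact operators and norm continuous in the phase, on $L^2$ itself. No calculus of boundary problems is needed.

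This continuity allows us, in Section \ref{sec:index}, to follow the index along the deformation of $\chi$, to pass to the doubles and to apply \cite{LNT}. Section \ref{sec:vanish} contains the vanishing theorem. Besides the signature theorem, it uses the fact that the rounded ball bundle of a manifold with boundary is a subcritical Weinstein domain. This makes available the holomorphic spheres of K.~Barth, H.~Geiges and K.~Zehmisch \cite{BGZ}, whose method goes back to Eliashberg, Floer and McDuff \cite{Mc}.

\section{Phase Functions at the Boundary}\label{sec:phase}

We regard $X$ and $Y$ as halves of their doubles $\widetilde X$ and $\widetilde Y$. Operators act on half-densities, and $S\equiv S'$ means that $S-S'$ is compact on $L^2$.

The map $\chi$ preserves the boundary and the canonical one-form. We use two facts from \cite[Section 1]{BCS}, neither of which involves the transmission condition. The first is that $\chi$ extends to a homogeneous symplectomorphism between open conic neighborhoods in $T^*\widetilde Y\setminus0$ and $T^*\widetilde X\setminus0$. We fix any such extension and call it $\chi$ again. The second, based on \cite{Me}, is that the map induced by $\chi$ on $T^*\partial Y$ is the lift of a diffeomorphism $b:\partial Y\to\partial X$.

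Using $b$ and collars, we identify neighborhoods of both boundaries with $\partial Y\times(-1,1)$, so that $X$ and $Y$ correspond to $x_n\ge0$ and $y_n\ge0$. All coordinates near the boundary will be of product type. Then $\chi$ sends $(y',0,\eta',\eta_n)$ to a point of the form $(y',0,\eta',\xi_n)$. The next lemma is a form of \cite[Proposition 1.6]{BCS}.

\begin{Lem}\label{lem:phase}
For $x$ near a compact subset of a coordinate patch of $\partial Y$, the graph of $\chi$ is given by $\xi=\partial_x\psi$, $y=\partial_\eta\psi$, where
\begin{equation}\label{eq:psi}
\psi(x,\eta)=x'\cdot\eta'+x_nh(x,\eta),\qquad\eta\in\R^n\setminus0,
\end{equation}
and $h$ is smooth, real and homogeneous of degree one in $\eta$, with $\partial_{\eta_n}h>0$.
\end{Lem}

\begin{proof}
At $y_n=0$ we have $x(y,\eta)=(y',0)$ and $\partial_{y_n}x_n>0$. Hence $\partial x/\partial y$ is invertible there. As the unit sphere is compact, we can solve for $y=y(x,\eta)$ for $x$ near the given set and all $\eta\ne0$. Put $\psi=y(x,\eta)\cdot\eta$. From $\eta\,dy=\xi\,dx$ we get $d\psi=\xi\,dx+y\,d\eta$. At $x_n=0$ we have $\psi=x'\cdot\eta'$, which gives \eqref{eq:psi}. Finally $y_n=x_n\partial_{\eta_n}h$, so $\partial_{\eta_n}h>0$ for small $|x_n|$.
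\end{proof}

By a FIO associated with $\chi$ we mean a classical FIO $A:L^2(\widetilde Y)\to L^2(\widetilde X)$ of order zero whose wave front relation lies in the graph of the extension. Its principal symbol, divided by the symplectic half-density and restricted to $T^*Y\setminus0$, is a section $a$ of the Maslov bundle, homogeneous of degree zero. Every such section occurs; see \cite[Chapter 25]{Ho4}. Near a boundary point, and modulo an operator of order $-1$, the kernel of $A$ is
\begin{equation}\label{eq:kernel}
(2\pi)^{-n}\int e^{i\psi(x,\eta)-iy\cdot\eta}\,p(x,\eta)\,d\eta
\end{equation}
with $p$ homogeneous of degree zero. An excision at $\eta=0$ would only change this by a smooth kernel. For $z\in\partial Y$ put
\[
a_\partial(z,\eta)=p(z,\eta)\,\partial_{\eta_n}h(z,\eta)^{-1/2},\qquad c_\pm(z)=\partial_{\eta_n}h(z,0,\pm1)>0 .
\]
At $x_n=0$ we have $\det\partial_x\partial_\eta\psi=\partial_{\eta_n}h$ and $\partial_\eta^2\psi=0$. Thus all phases \eqref{eq:psi} define the same trivialization of the Maslov bundle over the boundary, and $a_\partial$ is the globally defined function which represents $a$ in it.

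\begin{Def}
Suppose that $a$ has no zeros. For $(z,\eta')\in T^*\partial Y\setminus0$ let $\Lambda(z,\eta')$ be the increment of $\log a_\partial(z,\eta',s)$ as $s$ runs from $-\infty$ to $+\infty$, and set
\begin{equation}\label{eq:nu}
\nu=\frac{\operatorname{Im}\Lambda}{2\pi}-\frac{\operatorname{Re}\Lambda}{4\pi^2}\,\log\frac{c_+}{c_-}.
\end{equation}
We call $a$ \emph{normalized} if, in addition, $a_\partial(z,\eta)$ does not depend on $\eta$. In this case $\nu=0$.
\end{Def}

\begin{Lem}\label{lem:normal}
{\rm(i)} There is a normalized unitary section.

{\rm(ii)} If $a$ has no zeros and $|\nu|<\frac12$ everywhere, then $ae^{-f}$ is normalized for some smooth function $f$ on $T^*\widetilde Y\setminus0$, homogeneous of degree zero. The function \eqref{eq:nu} for the section $ae^{-tf}$ is $(1-t)\nu$.
\end{Lem}

\begin{proof}
Suppose that $a_\partial(z,\cdot)$ has a continuous logarithm on $\R^n\setminus0$ for each $z$. Let $f(z,\cdot)$ be the logarithm of $a_\partial(z,\cdot)/a_\partial(z,0,-1)$ which vanishes at $(0,-1)$. It is smooth in $(z,\eta)$, and after extending it we obtain a normalized section $ae^{-f}$. If $a$ is unitary, $f$ can be taken purely imaginary.

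In (ii), such logarithms exist for $n\ge3$ by simple connectivity. For $n=2$ the winding number of $a_\partial(z,\cdot)$ is $\pm(\nu(z,1)-\nu(z,-1))$. This integer has modulus less than one, so it is zero. The last assertion holds because $\nu$ is real linear in $\Lambda$.

For (i), recall that the Maslov bundle has transition functions $i^{\sigma_{jk}}$, where $\sigma_{jk}$ is an integer cocycle on a covering by domains of phase functions \cite[Section 3.2]{Ho}. We include the phases of Lemma \ref{lem:phase} in the covering. With a partition of unity, write $\sigma_{jk}=\theta_j-\theta_k$ with real functions $\theta_j$ of degree zero. The functions $e^{i\pi\theta_j/2}$ define a unitary section. It has a logarithm on each boundary fiber, since that fiber lies in a single member of the covering.
\end{proof}

\begin{Prop}\label{prop:straight}
The map $\chi$ can be deformed into a homogeneous symplectomorphism $\chi_1$ which is the identity over a two-sided collar of the boundary. The deformation consists of finitely many steps of the form $\Phi_t\circ\chi$, $0\le t\le1$, where $\Phi_t$ is the flow of a smooth family of Hamiltonians $H_t$ on $T^*\widetilde X\setminus0$, homogeneous of degree one and vanishing over $\partial X$.
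\end{Prop}

Such flows preserve $T^*X\setminus0$ and each fiber over $\partial X$, so $b$ does not change.

\begin{proof}
Let $\phi\in C^\infty(\partial Y,[0,1])$ be supported in a coordinate patch, and put
\[
\psi_t=\psi+t\phi(x')(x\cdot\eta-\psi)=x'\cdot\eta'+x_nh_t,\qquad h_t=(1-t\phi)h+t\phi\,\eta_n .
\]
Then $\partial_{\eta_n}h_t>0$. Hence $\psi_t$ is nondegenerate at $x_n=0$, and $\eta\mapsto(\eta',h_t(z,\eta))$ is a diffeomorphism of each boundary fiber. By compactness, $\psi_t$ defines a family of homogeneous symplectomorphisms $\chi^t$ over a sufficiently thin collar, equal to $\chi$ where $x'\notin\supp\phi$.

The vector field $\dot\chi^t\circ(\chi^t)^{-1}$ preserves $\xi\,dx$, so it is the Hamiltonian field of its contraction with $\xi\,dx$. This contraction vanishes over the boundary, where the field is vertical. Multiplying it by a cut-off function of $x_n$, we obtain $H_t$ with $\Phi_t\circ\chi=\chi^t$ near the boundary.

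The map $\chi^1$ is the identity near the fibers over the interior of $\{\phi=1\}$. It also is the identity near every boundary fiber near which $\chi$ was, because there $\psi=x\cdot\eta$. Finitely many repetitions finish the proof.
\end{proof}

\begin{ex}
Let $X=Y$, and let $\chi$ be the time $t$ map of a homogeneous Hamiltonian equal to $x_n|\xi|$ near the boundary, for a product metric. Over the boundary $\dot\xi_n=-|\xi|$, so $c_\pm=e^{\mp t}$. The transmission condition would force $c_+=c_-$. Thus $\chi$ is not admissible for $t\ne0$.
\end{ex}

\section{Operators on the Half-Line}\label{sec:line}

Our families of operators will not be norm continuous. The following observation replaces homotopy invariance of the index.

\begin{Lem}\label{lem:homotopy}
Let $F_t$, $0\le t\le1$, be Fredholm operators between Hilbert spaces. If $F_t^*F_t$ and $F_tF_t^*$ are norm continuous, then $\ind F_t$ is constant.
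\end{Lem}

\begin{proof}
Fix $t_0$ and choose $\epsilon>0$ such that neither product has spectrum in $(0,2\epsilon]$ at $t_0$. For $t$ near $t_0$, their spectral projections for $[0,\epsilon]$ are norm continuous and so have constant finite ranks. The difference of these ranks is $\ind F_t$, since the nonzero eigenvalues of the two products agree with multiplicities.
\end{proof}

Let $\mathscr D$ be the set of pairs $(g,\alpha)$ of smooth functions on $\R$ such that $g$ is real, $\inf g'>0$, $\inf|\alpha|>0$, and $g'',\alpha'\in L^1$. We give it the topology of the norm
\[
|g(0)|+\|g'\|_\infty+\|g''\|_1+\|\alpha\|_\infty+\|\alpha'\|_1 .
\]
Write $c_\pm=g'(\pm\infty)$ and $\alpha_\pm=\alpha(\pm\infty)$, and define $\nu$ by \eqref{eq:nu} with $\Lambda=\int\alpha'/\alpha$. Put
\begin{equation}\label{eq:T}
Tu(x)=\frac1{2\pi}\int e^{ixg(s)}\alpha(s)g'(s)^{1/2}\hat u(s)\,ds,\qquad W=r^+Te^+ .
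\end{equation}
Then $T^*T$ and $TT^*$ are the Fourier multipliers with symbols $|\alpha|^2$ and $|\alpha|^2\circ g^{-1}$, and $W$ is bounded on $L^2(\R_+)$. Let $T_0$ and $W_0$ be defined in the same way from the functions $c_\pm s$ and $\alpha_\pm$ on $\pm s>0$.

\begin{Lem}\label{lem:mellin}
$W_0$ is invertible if and only if $\nu\notin\frac12+\Z$.
\end{Lem}

\begin{proof}
We have $W_0=\sum_\pm\alpha_\pm\kappa_{c_\pm}r^+\Pi_\pm e^+$, where $\kappa_cu(x)=c^{1/2}u(cx)$ and $\Pi_\pm$ has the kernel $\frac12\delta(x-y)\pm\frac i{2\pi}\,\mathrm{p.v.}\frac1{x-y}$. Decompose $L^2(\R_+)$ into the functions $x^{-1/2+i\tau}$, $\tau\in\R$, by the Mellin transform. Since $\mathrm{p.v.}\int_0^\infty y^{\zeta-1}(1-y)^{-1}dy=\pi\cot\pi\zeta$, the operator $W_0$ becomes multiplication by
\[
\frac{\alpha_+c_+^{i\tau}e^{\pi\tau}+\alpha_-c_-^{i\tau}e^{-\pi\tau}}{2\cosh\pi\tau}.
\]
The modulus tends to $|\alpha_\pm|$ as $\tau\to\pm\infty$. A zero occurs exactly if
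\[
\Lambda+2\pi\tau+i\tau\log(c_+/c_-)\in i\pi+2\pi i\Z .
\]
The real part forces $\tau=-\operatorname{Re}\Lambda/2\pi$, and the imaginary part then is $2\pi\nu$.
\end{proof}

\begin{Lem}\label{lem:linecont}
$W^*W$ and $WW^*$ are norm continuous on $\mathscr D$. If $W_0$ is invertible, then $W$ is Fredholm.
\end{Lem}

\begin{proof}
We have $W^*W=r^+T^*Te^+-G^*G$ with $G=r^-Te^+$, where $r^-$ is restriction to $\R_-$. For $x<0<y$ write $x=-\theta r$ and $y=(1-\theta)r$. An integration by parts shows that the kernel of $G$ is $m(r,\theta)/r$, where
\[
m(r,\theta)=\frac1{2\pi i}\int e^{-ir(\theta g(s)+(1-\theta)s)}\,\partial_s\Big(\frac{\alpha\,(g')^{1/2}}{\theta g'+1-\theta}\Big)\,ds .
\]
In the variable $\theta g(s)+(1-\theta)s$ this is the Fourier transform of an $L^1$ function which depends continuously, in $L^1$, on $(\theta,g,\alpha)$. Hence $m\in C_0([0,\infty)\times[0,1])$, and $m$ depends continuously on $(g,\alpha)$ in the supremum norm. By Hilbert's inequality, a kernel bounded by $\epsilon/r$ defines an operator of norm at most $\pi\epsilon$. So $G$ is norm continuous, and so is $W^*W$.

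Integrating over the two half-lines, we find for $G_0=r^-T_0e^+$ the kernel
\[
\frac1{2\pi i}\Big(\frac{\alpha_+c_+^{1/2}}{c_+|x|+y}-\frac{\alpha_-c_-^{1/2}}{c_-|x|+y}\Big)=\frac{m(0,\theta)}r .
\]
Choose smooth real functions with $\omega_0^2+\omega_1^2=1$, where $\omega_0$ has compact support and equals $1$ near $0$. The function $m(r,\theta)-m(0,\theta)\omega_0(r)$ is a uniform limit of continuous functions with compact support in $0<r<\infty$. Divided by $r$, it therefore defines a norm limit of Hilbert--Schmidt operators. Moreover $(\omega_0(r)-\omega_0(y))/r$ is square integrable. Thus $G\equiv G_0\omega_0$.

The symbol $|\alpha|^2$ is continuous with limits $|\alpha_\pm|^2$. Consequently the operators $[T^*T,\omega_j]$ and $\omega_0(T^*T-T_0^*T_0)$ are compact, and
\[
W^*W\equiv\omega_0W_0^*W_0\omega_0+r^+\omega_1T^*T\omega_1e^+ .
\]
If $W_0$ is invertible, the right-hand side has a positive lower bound. The same argument applies to $WW^*=r^+TT^*e^+-G'G'^*$, where $G'=r^+Te^-$ has the above kernel with $r<0$. This proves both assertions.
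\end{proof}

The next lemma is the analogue, for problems with a shift, of Coburn's lemma on Toeplitz operators \cite{Co}.

\begin{Lem}\label{lem:coburn}
At least one of $W$ and $W^*$ is injective.
\end{Lem}

\begin{proof}
Suppose that $Wu=W^*v=0$ with $u,v\ne0$, both extended by zero. Then $Tu$ and $T^*v$ are nonzero and supported in $\overline\R_-$. By the Paley--Wiener theorem,
\[
f_+=\widehat{Tu}\;\overline{\hat v}\qquad\text{and}\qquad f_-=\hat u\;\overline{\widehat{T^*v}}
\]
are nonzero elements of the Hardy spaces $H^1$ of the upper and the lower half-plane, respectively. From \eqref{eq:T},
\[
\widehat{Tu}\circ g=\alpha\,(g')^{-1/2}\hat u,\qquad\widehat{T^*v}=\bar\alpha\,(g')^{1/2}\,\hat v\circ g .
\]
Therefore $(f_+\circ g)g'=f_-$.

Holomorphic primitives $F_\pm$ of $f_\pm$ are continuous on the closed half-planes including $\infty$, and absolutely continuous on $\R$; apply \cite[Theorem 3.11]{Du} after a Cayley transform. Choose the constants so that $F_+\circ g=F_-$. Green's formula, applied on circles of radius tending to $1$ in the disc model, gives
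\[
2i\int_{\operatorname{Im}\zeta>0}|f_+|^2=\int_\R\overline{F_+}f_+=\int_\R\overline{F_-}f_-=-2i\int_{\operatorname{Im}\zeta<0}|f_-|^2 ,
\]
where the outer integrals are area integrals. Hence $f_\pm=0$, a contradiction.
\end{proof}

\begin{Prop}\label{prop:line}
Let $\nu\notin\frac12+\Z$. Then $W$ is Fredholm, its index is the integer nearest to $\nu$, and it is invertible if and only if $|\nu|<\frac12$.
\end{Prop}

\begin{proof}
Let $j$ be that integer. Write $\alpha=\beta^je^f$ with $\beta(s)=(s-i)/(s+i)$. For the pair $(g,\beta^je^{tf})$, $0\le t\le1$, the quantity \eqref{eq:nu} is $j+t(\nu-j)$. For the pair $(tg+(1-t)s,\beta^j)$ it is $j$. By Lemmas \ref{lem:homotopy}--\ref{lem:linecont}, all corresponding operators are Fredholm with the same index. The pair $(s,\beta^j)$ gives the Wiener--Hopf operator with symbol $\beta^j$, which has index $j$. If $j=0$, Lemma \ref{lem:coburn} gives invertibility.
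\end{proof}

\section{Truncated Fourier Integral Operators}\label{sec:trunc}

We begin with the estimate which takes the place of the transmission condition.

\begin{Lem}\label{lem:kernel}
Let $h,p\in C^\infty(\R^n\setminus0)$ be homogeneous of degrees one and zero, with $h$ real and $\partial_{\eta_n}h>0$. On the cone $Q=\{w=(w',x_n,y_n)\ne0: x_ny_n\le0\}$, the oscillatory integral
\[
K_{h,p}(w)=(2\pi)^{-n}\int e^{i(w'\cdot\eta'+x_nh(\eta)-y_n\eta_n)}p(\eta)\,d\eta
\]
is a continuous function, homogeneous of degree $-n$. Its restriction to $|w|=1$ depends continuously, in the supremum norm, on $(h,p)\in C^\infty(S^{n-1})^2$.

Moreover, a kernel bounded by $\epsilon|(x'-y',x_n,y_n)|^{-n}$ defines an operator $L^2(\R^n_\pm)\to L^2(\R^n_\mp)$ of norm at most $C_n\epsilon$.
\end{Lem}

\begin{proof}
The $\eta$-gradient of the phase is $(w'+x_n\partial_{\eta'}h,\;x_n\partial_{\eta_n}h-y_n)$. On $Q$ its last component vanishes only if $x_n=y_n=0$, and then the first is $w'\ne0$. Split the integral by a cut-off at $\eta=0$ and integrate by parts $n+1$ times in the unbounded part. The resulting integrals converge absolutely and are continuous in $(w,h,p)$. Homogeneity follows by scaling $\eta$.

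For the last statement, note that $\int|w|^{-n}dw'\le C/(|x_n|+|y_n|)$. Now use Young's inequality in the tangential variables and Hilbert's inequality in the normal variable.
\end{proof}

Let $A$ be associated with $\chi$. For $z\in\partial Y$, taken as the origin of the coordinates, define
\[
T_zu(x)=(2\pi)^{-n}\int e^{i(x'\cdot\eta'+x_nh(z,\eta))}p(z,\eta)\hat u(\eta)\,d\eta,\qquad W_z=r^+T_ze^+ .
\]
The operator $W_z$ is bounded on $L^2(\R^n_+)$ and commutes with dilations. Below, $\|\cdot\|_e$ is the essential norm. A family of FIOs is called smooth if its phases and amplitudes depend smoothly on the parameter.

\begin{Prop}\label{prop:local}
{\rm(i)} $A_+^*A_+$ commutes with $C^\infty(Y)$ modulo compact operators. For $\phi$ supported in the interior, $\phi A_+^*A_+\phi\equiv\phi A^*A\phi$.

{\rm(ii)} Given $z\in\partial Y$ and $\epsilon>0$, we have $\|\phi(A_+^*A_+-W_z^*W_z)\phi\|_e\le\epsilon$ for all smooth $\phi$ with $0\le\phi\le1$ and support sufficiently close to $z$.

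{\rm(iii)} Let $A_t$ be a smooth family of FIOs associated with symplectomorphisms which induce the same $b$. Then $(A_t)_+^*(A_t)_+$ is norm continuous.

The corresponding statements hold for $A_+A_+^*$, with $AA^*$ and $W_zW_z^*$.
\end{Prop}

\begin{proof}
Let $G=r^-Ae^+$, where $r^-$ is restriction to $\widetilde X\setminus X$. Then
\begin{equation}\label{eq:AA}
A_+^*A_+=r^+A^*Ae^+-G^*G,
\end{equation}
and $A^*A$ is pseudodifferential with principal symbol $|a|^2$. On $\overline{\widetilde X\setminus X}\times Y$ the kernel of $A$ is singular only where $x=y\in\partial Y$. By \eqref{eq:kernel} and a partition of unity, $G$ is, modulo truncations of operators of order $-1$, a finite sum of operators with kernels
\begin{equation}\label{eq:G}
\phi_1(x)\,K_{h(x,\cdot),\,p(x,\cdot)}(x'-y',x_n,y_n)\,\phi_2(y).
\end{equation}

(i) Extend $\phi\in C^\infty(Y)$ to $\widetilde Y$, and choose $\phi^X\in C^\infty(\widetilde X)$ equal to $\phi$ near the boundary. Multiplied by $\phi^X(x)-\phi(y)$, the kernel \eqref{eq:G} is $O(|x-y|^{1-n})$ and defines a compact operator. So $G\phi\equiv\phi^XG$. If $\phi$ is supported in the interior we may take $\phi^X=0$. Both claims follow from \eqref{eq:AA}.

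(ii) Formula \eqref{eq:AA} also holds for $T_z$, with $G_z=r^-T_ze^+$, and $T_z^*T_z$ is the multiplier with symbol $|a(z,\eta)|^2$. The essential norm of $\phi(A^*A-T_z^*T_z)\phi$ is the supremum of the modulus of its principal symbol, which is small.

Choose $0\le\phi_1\le1$, equal to $1$ near $\supp\phi$ and also supported close to $z$. Then $G\phi\equiv\phi_1G\phi$. Also $G_z\phi\equiv\phi_1G_z\phi$, since the difference is Hilbert--Schmidt by Lemma \ref{lem:kernel}. Finally $(h(x,\cdot),p(x,\cdot))$ is close to $(h(z,\cdot),p(z,\cdot))$ on $\supp\phi_1$. So $\|\phi_1(G-G_z)\phi\|_e$ is small, again by Lemma \ref{lem:kernel}.

(iii) The operators $A_t^*A_t$ form a smooth family of pseudodifferential operators of order zero, so they are norm continuous. The terms \eqref{eq:G} are norm continuous by Lemma \ref{lem:kernel}. The remainders come from smooth families of order $-1$. Their $t$-derivatives are families of order zero and hence uniformly bounded, so they are norm continuous too.

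For $A_+A_+^*$ use $r^+Ae^-$ in place of $G$, and the other half of the cone $Q$.
\end{proof}

\begin{Thm}\label{thm:fredholm}
For a FIO $A$ associated with $\chi$, with principal symbol $a$, the following are equivalent.
\begin{itemize}
\item[(a)] $A_+:L^2(Y)\to L^2(X)$ is Fredholm.
\item[(b)] $a$ has no zeros, and $W_z$ is invertible for every $z\in\partial Y$.
\item[(c)] $a$ has no zeros, and $|\nu|<\frac12$ on $T^*\partial Y\setminus0$.
\end{itemize}
In particular $A_+$ is Fredholm if $a$ is normalized.
\end{Thm}

\begin{proof}
In the first two parts, inequalities between operators are meant in the Calkin algebra.

(b)$\Rightarrow$(a). By Proposition \ref{prop:local}, each point of $Y$ has a neighborhood and a constant $c>0$ such that $\phi A_+^*A_+\phi\ge c\phi^2$ for all real $\phi$ supported in it. Choose a finite subordinate family with $\sum\phi_j^2=1$. Then $A_+^*A_+\equiv\sum\phi_jA_+^*A_+\phi_j\ge c'>0$. The same holds for $A_+A_+^*$.

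(a)$\Rightarrow$(b). We have $A_+^*A_+\ge c>0$. By Proposition \ref{prop:local}(i), $|a|^2\ge c$ over the interior, hence everywhere. By part (ii), $\phi W_z^*W_z\phi\ge c\phi^2-c/2$ for some $\phi$ equal to $1$ near $z$. For $u\in C_c^\infty(\R^n_+)$, the functions $t^{n/2}u(t\,\cdot)$ tend weakly to zero as $t\to\infty$ and are eventually supported where $\phi=1$. As $W_z$ commutes with dilations, we obtain $\|W_zu\|^2\ge\frac c2\|u\|^2$. Likewise $W_z^*$ is bounded below.

(b)$\Leftrightarrow$(c). The tangential Fourier transform decomposes $W_z$ into the operators $W(z,\eta')$ given by \eqref{eq:T} with
\[
g(s)=h(z,\eta',s),\qquad\alpha(s)=a_\partial(z,\eta',s).
\]
If $f$ is homogeneous of degree zero, Euler's identity gives $\partial_sf(\eta',s)=O((1+|s|)^{-2})$, locally uniformly in $\eta'\ne0$. Hence $(g,\alpha)$ lies in $\mathscr D$ and depends continuously on $\eta'\ne0$. The associated operator $W_0$ is $W(z,0)$.

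Assume (c). By Proposition \ref{prop:line}, $W(z,\eta')$ is invertible for $\eta'\ne0$. By Lemma \ref{lem:linecont} the inverses are uniformly bounded on $|\eta'|=1$. Since $W(z,t\eta')=\kappa_tW(z,\eta')\kappa_t^{-1}$ for $t>0$, they are uniformly bounded for all $\eta'\ne0$. So $W_z$ is invertible.

Assume (b). Then $W(z,\eta')$ and its adjoint are uniformly bounded below for almost all $\eta'$. Both are strongly continuous on all of $\R^{n-1}$. Indeed, this holds for $T$ and $T^*$ on functions with Fourier transform in $C_c(\R\setminus0)$, and these operators are uniformly bounded. Thus $W(z,\eta')$ is invertible for every $\eta'$, including $0$. Lemma \ref{lem:mellin} gives $\nu\notin\frac12+\Z$, and Proposition \ref{prop:line} gives $|\nu|<\frac12$.
\end{proof}

\begin{rem}
The boundary symbol in the proof of \cite[Theorem 6.1]{BCS} has amplitude $1$, so the unitary section in that theorem should be read as normalized. Some condition is needed. On a planar domain take $\chi=\mathrm{id}$ and $a=(\eta_1+i\eta_2)/(\eta_1-i\eta_2)$. This symbol is unitary and has the transmission property, but $|\nu|=1$.
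\end{rem}

\section{Index of Homogeneous Symplectomorphisms}\label{sec:index}

Let $\chi_1$ be as in Proposition \ref{prop:straight}, equal to the identity over $|y_n|<2\delta$. Fix a metric on $Y$ of product type on this collar. Choose a smooth function $\rho$ of $y_n$, supported in $y_n<\delta$, with $\rho=1-y_n$ near $\partial Y$ and $0\le\rho<1$ in the interior. Put
\[
D_Y=\{|\eta|^2+\rho\le1\}\subset T^*Y,\qquad D_X=\{|\chi_1^{-1}(x,\xi)|^2+\rho\le1\}\subset T^*X,
\]
where $|\chi_1^{-1}|$ is taken to be $0$ on the zero section. These are compact domains with smooth boundary, and they deformation retract onto $Y$ and $X$. The hypersurface $N=\partial D_Y$ meets the zero section only over $\partial Y$, where $\chi_1$ extends smoothly as the identity. So $\chi_1$ identifies neighborhoods of $N$ and $\partial D_X$.

\begin{Def}
Give $D_Y$ and $D_X$ their symplectic orientations, and let
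\[
M_\chi=D_Y\cup_{\chi_1}(-D_X).
\]
Let $E\to M_\chi$ be the symplectic vector bundle obtained by gluing $TD_Y$ and $TD_X$ by $d\chi_1$, with a compatible complex structure. For closed manifolds we use the same definitions with $\chi_1=\chi$ and $\rho=0$.
\end{Def}

Theorem \ref{thm:index} will show that $\Ahat[M_\chi]$ does not depend on the choices. The bundle $E$ restricts to $TY\otimes\C$ on $Y$ and to $TX\otimes\C$ on $X$. Moreover, as real bundles,
\begin{equation}\label{eq:stable}
TM_\chi\oplus\R\cong E\oplus\R .
\end{equation}
Indeed, the clutching maps of $TM_\chi$ and $E$ differ by the reflection of the normal line of $N$. After reversing the extra summand $\R$ on one half, they differ by $-1$ on a trivial plane bundle, which is homotopic to the identity.

Let $P$ be a polynomial of degree $2n$ in the Pontryagin classes. By \eqref{eq:stable} and Chern--Weil theory,
\begin{equation}\label{eq:CW}
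P[M_\chi]=\int_{D_Y}P(\nabla^Y)-\int_{D_X}P(\nabla^X)
\end{equation}
for any connections on $TD_Y$ and $TD_X$ which correspond under $\chi_1$ near $N$. If $\chi_1$ is the lift of a diffeomorphism over a neighborhood of a closed subset of $Y$, we may let the connections correspond over that subset. It then contributes nothing to \eqref{eq:CW}.

We use the following result on closed manifolds.

\begin{Thm}[Leichtnam--Nest--Tsygan \cite{LNT}]\label{thm:LNT}
Let $X$ and $Y$ be closed and connected, and let $\chi:T^*Y\setminus0\to T^*X\setminus0$ be a homogeneous symplectomorphism. There is an elliptic FIO $F:L^2(Y)\to L^2(X)$ of order zero associated with $\chi$ such that
\[
\ind F=\big\langle e^{c_1(E)/2}\,\Ahat(M_\chi),[M_\chi]\big\rangle .
\]
\end{Thm}

\begin{Cor}\label{cor:closed}
If $n\ge2$ in Theorem \ref{thm:LNT}, every elliptic scalar FIO associated with $\chi$ has index $\Ahat[M_\chi]$.
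\end{Cor}

\begin{proof}
A polynomial in the Pontryagin classes of $Y$ has no component of degree $2n-2$, because $2n-2>n$ for $n\ge3$ and $2n-2=2$ for $n=2$. The Chern character of a scalar elliptic symbol on $S^*Y$ lies in degree one. By the index theorem \cite{AS}, scalar elliptic pseudodifferential operators on $Y$ therefore have index zero. So all the FIOs in question have the same index.

Rationally, $c_1(E)$ vanishes on both halves of $M_\chi$. It is thus the Mayer--Vietoris coboundary of a class $\mu\in H^1(N;\Q)$. Hence $c_1(E)^2=0$ and
\[
\langle c_1(E)\Ahat(M_\chi),[M_\chi]\rangle=\pm\langle\mu\,\Ahat(M_\chi)|_N,[N]\rangle .
\]
This is zero by the first observation, since $\Ahat(M_\chi)|_N$ is the pull-back of $\Ahat(Y)^2$.
\end{proof}

We return to manifolds with boundary.

\begin{Thm}\label{thm:index}
Let $A$ be a FIO associated with $\chi$ such that $A_+$ is Fredholm. Then
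\[
\ind A_+=\Ahat[M_\chi].
\]
Such operators exist for every $\chi$. We denote their common index by $\ind\chi$.
\end{Thm}

\begin{proof}
Existence follows from Lemma \ref{lem:normal}(i) and Theorem \ref{thm:fredholm}. Fix a linear quantization $\op$ of homogeneous symbols with $\op(1)=1$. We change $A$ three times without changing the index, and then pass to the doubles.

\emph{Step 1.} Take $f$ from Lemma \ref{lem:normal}(ii). The truncations of $A\op(e^{-tf})$ are norm continuous, and Fredholm by Theorem \ref{thm:fredholm}. So we may assume that $a$ is normalized.

\emph{Step 2.} Consider one step $\Phi_t\circ\chi$ of Proposition \ref{prop:straight}. Let $U_t$ be the propagator on $\widetilde X$ of a smooth family of self-adjoint classical pseudodifferential operators with principal symbols $H_t$. It is a smooth family of unitary FIOs associated with $\Phi_t$, with $U_0=1$; see \cite[Chapter VIII]{Ta}. The symbol of $U_tA$ has no zeros. Over the boundary we can therefore write it as $a_\partial e^{f_t}$, with $f_t$ smooth in all variables and $f_0=0$. Extend $f_t$ to $T^*\widetilde Y\setminus0$ with the same properties, and put
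\[
A_t=U_tA\op(e^{-f_t}).
\]
Each $A_t$ has a normalized symbol, so $(A_t)_+$ is Fredholm. Its index is constant by Proposition \ref{prop:local}(iii) and Lemma \ref{lem:homotopy}. After finitely many such steps, $\chi=\chi_1$ and $a$ is normalized.

\emph{Step 3.} Now $A$ is pseudodifferential near the boundary. Its principal symbol there is $a_\partial(y')e^f$, with $f=0$ at $y_n=0$. Cut off $f$ by a function of $y_n$ and argue as in Step 1. We may then assume that the principal symbol equals $a_\partial(y')$ over a thin two-sided collar.

\emph{Step 4.} Let $\omega(y_n)$ be supported in this collar and equal to $1$ near the boundary. Then
\[
A_+\omega\equiv a_\partial\,\omega,\qquad A_+(1-\omega)\equiv\omega'Ae^+(1-\omega)
\]
for a suitable $\omega'\in C_c^\infty(\operatorname{int}X)$. Two copies of $\chi_1$ fit together to a homogeneous symplectomorphism $\chi_2:T^*\widetilde Y\setminus0\to T^*\widetilde X\setminus0$. Two copies of $a_\partial\,\omega$ fit together to a smooth function. Hence
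\[
A_+\oplus A_+:L^2(\widetilde Y)\to L^2(\widetilde X)
\]
is, modulo compact operators, a FIO associated with $\chi_2$. Its symbol is $a$ on each half, so it is elliptic. By Corollary \ref{cor:closed}, $2\ind A_+=\Ahat[M_{\chi_2}]$.

In \eqref{eq:CW} the collars $|y_n|\le\delta$ contribute nothing, either to $M_\chi$ or to $M_{\chi_2}$. What remains of $M_{\chi_2}$ consists of two copies of what remains of $M_\chi$, and both carry the same symplectic orientations. Thus $\Ahat[M_{\chi_2}]=2\Ahat[M_\chi]$.
\end{proof}

\begin{rem}
For admissible $\chi$, the operator $r^+U^\chi e^+$ has a parametrix in the calculus of \cite[Section 5]{BCS}. Its index on smooth functions and on Sobolev spaces is therefore its index on $L^2$. So the invariant $\ind(\chi,u)$ of \cite[Section 6]{BCS} equals $\Ahat[M_\chi]$, whatever the section $u$ for which it is defined.
\end{rem}

\section{Vanishing of the Index}\label{sec:vanish}

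We write $M=M_\chi$ and use real coefficients. The boundary enters through the fact that $X$ and $Y$ have no homology in degrees $\ge n$.

\begin{Lem}\label{lem:top}
The restriction $H^j(M)\to H^j(Y)$ is injective for $j\le n$. The signature of $M$ and the number $c_n(E)[M]$ are zero.
\end{Lem}

\begin{proof}
By excision and duality, $H^j(M,D_Y)\cong H_{2n-j}(X)=0$ for $j\le n$. So the restriction is injective for $j\le n$ and bijective for $j<n$. In particular $H^n(M)=0$, and the signature vanishes. The same holds with $X$ and $Y$ interchanged, so $X$ and $Y$ have the same Betti numbers.

Choose a generic section of $E$ which points out of $D_Y$ along $N$. As a vector field on $D_X$ it also points outward. By the Poincar\'e--Hopf theorem, $c_n(E)[M]$ is the difference of the Euler characteristics of $Y$ and $X$, which is zero.
\end{proof}

We need one more relation, which we obtain from symplectic topology. Recall that a Stein or Weinstein domain of real dimension $2n$ is subcritical if its Morse function has only critical points of index less than $n$.

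\begin{Lem}\label{lem:subcrit}
$N$ is connected and carries a contact structure of which both $D_Y$ and $D_X$ are Liouville fillings. This contact manifold has a subcritical Stein filling.
\end{Lem}

\begin{proof}
Connectedness follows from $H_1(D_Y,N)\cong H^{2n-1}(Y)=0$. Choose a Morse function $\rho_1$ on $Y$ without critical points of index $n$, equal to $1-y_n$ near $\partial Y$ and less than $1$ in the interior. This is possible since $Y$ is connected and $\partial Y\ne\emptyset$. Put
\[
\rho_t=(1-t)\rho+t\rho_1,\qquad f_t=|\eta|^2+\rho_t,\qquad Z_t=\eta\,\partial_\eta+\epsilon\,v_t,
\]
where $v_t$ is the cotangent lift of the gradient of $\rho_t$. Since $v_t$ is Hamiltonian, $Z_t$ is a Liouville field. The function $v_t|\eta|^2$ is a quadratic form in $\eta$. For small $\epsilon>0$ and all $t\in[0,1]$ we therefore have
\begin{equation}\label{eq:lyap}
Z_tf_t\ge|\eta|^2+\epsilon|d\rho_t|^2 .
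\end{equation}
On $\{f_t=1\}$ either $\eta\ne0$ or $y\in\partial Y$, so the right-hand side is positive there. These hypersurfaces are thus of contact type, and by Gray stability they are all contactomorphic.

For $t=0$ we obtain the Liouville filling $D_Y$ of $N$. The field $v_0$ is supported over the collar, so the same formula defines a Liouville field on $T^*X$. The map $\chi_1$ intertwines the two fields, because it is homogeneous and is the identity over the collar. Hence $D_X$ fills the same contact manifold.

For $t=1$, \eqref{eq:lyap} says that $Z_1$ is gradient-like for the Morse function $f_1$, whose critical points have the same indices as those of $\rho_1$. So $\{f_1\le1\}$ is a subcritical Weinstein domain. By Eliashberg's existence theorem \cite[Theorem 13.5]{CE} it can be deformed into a subcritical Stein domain.
\end{proof}

The following statement collects what we need from \cite[Sections 2.1 and 2.2]{BGZ}. There $\mathcal M$ is a moduli space of holomorphic spheres, and the filling need only be symplectically aspherical.

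\begin{Thm}[Barth--Geiges--Zehmisch]\label{thm:BGZ}
Let $N$ be a closed connected contact manifold of dimension $2n-1\ge3$ with a subcritical Stein filling. There are a Stein manifold $V$ of complex dimension $n-1$ and a filling $D_0\subset V\times\C$ of $N$, which is a deformation retract of $V\times\C$, with the following property. For every Liouville filling $D$ of $N$, put
\[
\widehat D=D\cup_N\big((V\times\CP)\setminus\operatorname{int}D_0\big).
\]
Then there are an oriented manifold $\mathcal M$ of dimension $2n-2$ and a smooth proper map $\ev:\mathcal M\times\CP\to\widehat D$ of degree one which maps $\mathcal M\times\{\infty\}$ into $V\times\{\infty\}$. For $q$ outside a compact subset of $\mathcal M$, the map $\ev(q,\cdot)$ is the inclusion of a sphere $\{v\}\times\CP$ disjoint from $D_0$.
\end{Thm}

\begin{Prop}\label{prop:cube}
If $u\in H^d(M)$ and $3d=2n$, then $u^3=0$.
\end{Prop}

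\begin{proof}
Here $d$ is even and $d\le n-1$. Apply Theorem \ref{thm:BGZ} to the contact manifold of Lemma \ref{lem:subcrit}, and let $\pr$ be the projection onto $V$. The Stein manifold $V$ has no homology in degrees $\ge n$. Hence $H^{d+1}(D_0,N)\cong H_{2n-d-1}(V)=0$, and $u|_N$ extends to $D_0$. So there are a closed $d$-form $\beta$ on $V$ and a representative $\alpha$ of $u$ such that $\alpha$ and $\pr^*\beta$ have the same pull-back to $N$. It suffices to show that $\int_D\alpha^3=0$ for $D=D_Y$ and for $D=D_X$.

By the Poincar\'e lemma in a collar of $N$, there is a smooth closed form $\hat\alpha$ on $\widehat D$ which equals $\pr^*\beta$ outside $D$ and $\alpha+d\tau$ on $D$, where $\tau$ pulls back to zero on $N$. Since $3d>\dim_\R V$, the form $\beta^3$ is zero. Stokes' theorem and $\deg\ev=1$ give
\[
\int_D\alpha^3=\int_{\widehat D}\hat\alpha^3=\int_{\mathcal M\times\CP}(\ev^*\hat\alpha)^3 .
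\]
Write $\ev^*\hat\alpha=\beta_0+\gamma$, where $\beta_0$ is the pull-back of $\beta$ under $(q,\zeta)\mapsto\pr\ev(q,\infty)$. The form $\gamma$ is closed, has compact support, and pulls back to zero on $\mathcal M\times\{\infty\}$. By the K\"unneth formula, its compactly supported class is the product of a class in $H_c^{d-2}(\mathcal M)$ with the generator of $H^2(\CP)$. So $\gamma^2$ has a compactly supported primitive. Moreover $\beta_0^3=0$, and $\beta_0^2$ is exact because $2d\ge n$. Therefore
\[
\int(\beta_0+\gamma)^3=3\int\beta_0^2\,\gamma+\int(3\beta_0+\gamma)\,\gamma^2=0.\qedhere
\]
\end{proof}

Let $\mathscr P(Y)\subset H^*(Y;\Q)$ be the unital subalgebra generated by the Pontryagin classes of $Y$.

\begin{Thm}\label{thm:vanishing}
If $n$ is odd or $\dim_\Q\mathscr P(Y)\le2$, then all Pontryagin numbers of $M_\chi$ vanish, and $\ind\chi=0$. In particular $\ind\chi=0$ for every $\chi$ if $n\le9$, and in any dimension if $Y$ is a domain in $\R^n$.
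\end{Thm}

\begin{proof}
For odd $n$ the dimension of $M$ is not divisible by $4$. Let $n=2m$, and let $s_j\in H^{2j}(M)$ be the $j$-th power sum of the Chern roots of $E$. Since $E|_Y=TY\otimes\C$, we have $s_j|_Y=0$ for odd $j$. By Lemma \ref{lem:top}, $s_j=0$ for odd $j\le m$. A monomial of top degree with one factor of odd index has a second such factor, and one of the two indices is at most $m$. Thus only the classes
\[
t_j=\frac{s_{2j}}{2j}\in H^{4j}(M)
\]
contribute to characteristic numbers. The total Chern class of $E$ is $\exp\sum(-1)^{j-1}s_j/j$. By \eqref{eq:stable} and Hirzebruch's signature theorem, the two relations of Lemma \ref{lem:top} read
\begin{equation}\label{eq:rel}
\exp\Big(-\sum_jt_j\Big)[M]=0,\qquad\exp\Big(\sum_j\lambda_jt_j\Big)[M]=0,
\end{equation}
where
\[
\sum_{j\ge1}\lambda_jx^{2j}=x\frac d{dx}\log\frac x{\tanh x}=1-\frac{2x}{\sinh2x}.
\]
The partial fraction expansion of $1/\sinh$ gives
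\[
\lambda_j=2(-1)^{j-1}\Big(\frac2\pi\Big)^{2j}e_j,\qquad e_j=\sum_{l\ge1}\frac{(-1)^{l-1}}{l^{2j}}\in\Big(\frac34,1\Big).
\]

Each $t_j$ restricts to an element of $\mathscr P(Y)$. If $\mathscr P(Y)=\Q$, Lemma \ref{lem:top} gives $t_j=0$ for $4j\le n$. The only remaining monomial of top degree is $t_m$, and it vanishes by the first relation in \eqref{eq:rel}.

Otherwise $\mathscr P(Y)$ lives in degrees $0$ and $4k$, for some $k$ with $0<4k<n$. By Lemma \ref{lem:top},
\[
t_j=0\ \text{ if }4j\le n\text{ and }j\ne k,\qquad t_k^2=0\ \text{ if }8k\le n .
\]
Let $t_{j_1}\cdots t_{j_r}$ be a nonzero monomial of degree $2n$, with $j_1\le\dots\le j_r$. All factors but the last have degree at most $n$, so they equal $t_k$. Suppose that $r\ge3$. Then $8k>n$, which forces $r=3$. The last factor has degree $2n-8k<n$, so it equals $t_k$ as well. But $t_k^3=0$ by Proposition \ref{prop:cube}.

Only $t_m$ and $t_kt_{m-k}$ remain, and $k\ne m-k$. The relations \eqref{eq:rel} become
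\[
t_m=t_kt_{m-k},\qquad\lambda_mt_m+\lambda_k\lambda_{m-k}\,t_kt_{m-k}=0 .
\]
Now
\[
\lambda_m+\lambda_k\lambda_{m-k}=2(-1)^m\Big(\frac2\pi\Big)^{2m}(2e_ke_{m-k}-e_m)\ne0,
\]
since $2e_ke_{m-k}>\frac98>e_m$. Hence both monomials vanish. So do all Pontryagin numbers of $M$, and Theorem \ref{thm:index} gives $\ind\chi=0$.

Finally, if $n\le8$ then $H^j(Y)=0$ for $j\ge8$, so $\mathscr P(Y)$ is spanned by $1$ and $p_1(Y)$. For a domain in $\R^n$ we have $\mathscr P(Y)=\Q$.
\end{proof}

\begin{Cor}
Let $X$ and $Y$ be closed connected manifolds of dimension $6$ or $8$, and let $\chi:T^*Y\setminus0\to T^*X\setminus0$ be a homogeneous symplectomorphism. Suppose that $\chi$ is the lift of a diffeomorphism over some nonempty open subset of $Y$. Then every elliptic scalar FIO associated with $\chi$ has index zero.
\end{Cor}

\begin{proof}
Remove from $Y$ a small open ball whose closure lies in the given subset, and remove its image from $X$. Then $\chi$ restricts to a symplectomorphism $\chi_0$ over manifolds with boundary, which is the identity over suitable collars. By \eqref{eq:CW} the ball and the collar contribute nothing, so $\Ahat[M_\chi]=\Ahat[M_{\chi_0}]$. This is zero by Theorem \ref{thm:vanishing}, and Corollary \ref{cor:closed} applies.
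\end{proof}

\end{document}
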